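\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\a{\alpha}
\def\b{\beta}
\def\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Persistence of memory for maps of the circle with neutral points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a sequence of intermittent circle maps which does not lose memory. Each map is $2x$ plus a trigonometric polynomial of bounded degree, has derivative at least one, and expands intervals at a uniform polynomial rate. Yet infinitely many analytic densities stay almost mutually singular for all time. The cause is the splitting of neutral points. Under a bound on the Schwarzian derivative which excludes it, every sequence loses memory polynomially fast, however its neutral points move. Memory can also persist along a sequence converging to a Pomeau--Manneville map with finite invariant measure.
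\end{abstract}

\section{Introduction}

Ott, Stenlund and Young \cite{OSY} proposed to judge a time-dependent system by what it does to two initial distributions. A sequence of maps $T_1,T_2,\dots$, with transfer operators $P_1,P_2,\dots$ relative to Lebesgue measure $m$, {\bf loses memory} if
$$
\int |P_n\circ\cdots\circ P_1(\phi-\psi)|\,dm\longrightarrow 0
$$
for all probability densities $\phi$ and $\psi$. They proved that arbitrary sequences of expanding circle maps, with uniform bounds on expansion and curvature, lose memory exponentially fast on regular densities. Exponential rates are also known for classes of piecewise expanding maps \cite{CR,GOT} and for billiards with moving scatterers \cite{SYZ}.

Aimino, Hu, Nicol, T\"or\"ok and Vaienti \cite{AHNTV} left the uniformly hyperbolic setting. They considered the Pomeau--Manneville maps
\begin{equation}\label{PM}
T_\a(x)=\begin{cases} x+\frac{3^\a}{2^{1+\a}}x^{1+\a}, & 0\le x\le 2/3,\\ 3x-2, & 2/3\le x\le 1,\end{cases}\qquad 0<\a<1,
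\end{equation}
and showed that every sequence with parameters at most $\a$ loses memory polynomially fast. Korepanov and Lepp\"anen \cite{KL1,KL2} obtained sharp rates for sequences of this kind. For a single map with infinite invariant measure, rates were recently proved for certain parameters by Korepanov and Wei \cite{KW}. In these works the maps share their neutral fixed points and have a prescribed form near them. The introduction of \cite{AHNTV} ends by asking what happens when additive noise moves the neutral point.

Behind that question lies a more basic one: does weak expansion, by itself, force loss of memory? Call a covering map of the circle {\em non-contracting} if its degree is at least two and $T'\ge1$. A point where $T'=1$ is {\em neutral}, and its {\em order} is the order of the zero of $T'-1$. The natural uniformity assumption is that the lifts satisfy
\begin{equation}\label{WE}
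|T(I)|\ge |I|+c|I|^{1+\gamma}\qquad\text{for all intervals with } |I|\le1 .
\end{equation}
Then, along any sequence, an interval of length $\eps$ covers the circle in $O(\eps^{-\gamma})$ steps. This covering time sets the rate in \cite{LSV} and \cite{AHNTV}, and one might expect that smoothness supplies the rest.

We show that the answer is no, even in a compact finite-dimensional family of real-analytic maps. Our main result, Theorem~\ref{main}, gives a sequence of non-contracting maps
$$
T_n(x)=2x+(\text{a trigonometric polynomial of degree at most }N)
$$
with at most four neutral points each, satisfying \eqref{WE} with $\gamma=6$. It also gives infinitely many positive analytic probability densities $\phi_1,\phi_2,\dots$ such that
\begin{equation}\label{ell1}
\Big\|P_n\circ\cdots\circ P_1\Big(\sum_j c_j\phi_j\Big)\Big\|_1\ge(1-2\eps)\sum_j|c_j|
\end{equation}
for all $n$ and all summable $(c_j)$. Here $\eps>0$ is arbitrary and $N$ does not depend on it. The system therefore retains an infinite amount of information about its initial state. We know of no earlier example of a smooth bounded sequence which satisfies \eqref{WE} and fails to lose memory.

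The idea is the following. Mass close to a neutral orbit is stored for a long time, but not forever. To keep two masses apart, we release one and capture it in a second trap before the other leaks out. The difficulty is that released mass spreads over the circle with bounded distortion, and so tends to fall into both traps at comparable rates. To break this balance we let a neutral point split in two. One half travels once around the circle and lands on the other. Since almost no length is created near either half, the density there nearly doubles. Repeating the operation at smaller and smaller scales makes one trap fill arbitrarily faster than the other.

Two further results locate the phenomenon. Theorem~\ref{pos} gives polynomial loss of memory for every smooth bounded sequence satisfying \eqref{WE} and the inequality $\mathcal ST\ge-K(T'^2-1)$, where $\mathcal S$ is the Schwarzian derivative. The neutral points may move arbitrarily and have different orders, and the maps may preserve infinite measures. This covers compact families with nondegenerate neutral points, and any analytic non-contracting map under arbitrary additive noise. Theorem~\ref{thmPM} returns to \eqref{PM}. It shows that \eqref{ell1} can hold along a sequence which converges to $T_\a$ in $C^{1+\b}$, for any $\b<\a$, and satisfies \eqref{WE} with $\gamma=\a$.

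Several ingredients have precedents. Invariant cones of singular densities are used in \cite{LSV,AHNTV}. The weight in our cone imitates the singular metrics attached to postcritically finite maps \cite[\S19]{Mi}. For a single map with several neutral fixed points, the share of mass taken by each is computed in \cite{CMT}, and \cite{Mu} shows that random composition can change the winner. Our use of the Schwarzian is a version of the classical minimum principle \cite{MS}. Finally, information stored on ever longer time scales is responsible for the non-uniqueness of $g$-measures \cite{BK}, and for the non-ergodic $C^1$ expanding maps of Quas \cite{Qu}. Those examples depend on low regularity. None of these results is needed in the proofs below.

Some questions remain. Compact smooth families lose memory when all neutral points have order two, and may fail to do so when order six is allowed. We do not know what happens at order four. The exponent in Theorem~\ref{pos} is not explicit. That theorem also requires three derivatives, so it does not apply to \eqref{PM} with additive noise.

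\medskip
\textbf{NOTATIONS.} The circle is $S^1=\mathbb R/\mathbb Z$, its distance is $|x-y|$, and $B(x,s)$ is an open ball. As in \cite{AHNTV}, $T_1^n=T_n\circ\cdots\circ T_1$ and $P_1^n=P_n\circ\cdots\circ P_1$. The positive constants $c,C$ depend only on the family of maps and may change from line to line. We write $a\approx b$ for $cb\le a\le Cb$.

A sequence {\em keeps the probability densities $\phi_j$ $\eps$-apart} if there are Borel sets $E_j$ with $\int_{E_j}\phi_j\,dm\ge1-\eps$ whose images $T_1^nE_j$ are pairwise disjoint for every $n$. This implies \eqref{ell1}, because the functions $P_1^n(\phi_j{\bf 1}_{E_j})$ live on disjoint sets. Two images which meet will meet at all later times, so it is enough to check disjointness for infinitely many $n$.

\section{The cone, the transfer, the memory}

We begin with a way to produce maps having prescribed neutral points and values.

\begin{Lemma}\label{interp}
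Let $z_1<\dots<z_{k+1}=z_1+1$ and $z'_1<\dots<z'_{k+1}=z_1'+2$ satisfy $z'_{i+1}-z'_i>z_{i+1}-z_i$. Let $G_\lambda$ be a continuous family of nonzero, nonnegative trigonometric polynomials of bounded degree, with $\lambda$ in a compact set. Then there is a continuous family $H_\lambda$ of strictly positive trigonometric polynomials of bounded degree such that the map defined by $T(z_1)=z_1'$ and $T'=1+H_\lambda G_\lambda$ sends every $z_i$ to $z_i'$.
\end{Lemma}

\begin{proof}
Let $B_j$ be continuous on $S^1$, positive on $(z_j,z_{j+1})$ and zero elsewhere. The linear system
$$
\sum_j h_j\int_{z_i}^{z_{i+1}}G_\lambda B_j\,dm=(z'_{i+1}-z'_i)-(z_{i+1}-z_i),\qquad 1\le i\le k,
$$
is diagonal and has a positive solution. By compactness it still has a unique, positive solution for all $\lambda$ when the $B_j$ are replaced by strictly positive trigonometric polynomials close enough to them. Take $H_\lambda=\sum_j h_jB_j$.
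\end{proof}

There will be three marked points: two {\em traps} $p,q$ and a {\em reservoir} $w$. Their standard position is $w=0$ and $\{p,q\}=\{\frac3{10},\frac7{10}\}$, in either order. After each step the names pass to the images, with one exception mentioned below. Put $Q(x)=\sin^2\pi x$ and $d_0=\frac1{20}$, and for $\theta\in[0,1]$ let
$$
G(x)=Q(x-w)^3\;Q(x-p)\big(\theta+Q(x-p)\big)\;Q(x-q).
$$
Lemma~\ref{interp} provides the following five kinds of maps. All but the fourth start from the standard position.

\begin{enumerate}
\item {\em Idle.} The polynomial is $G$, and $0\mapsto0$, $\frac3{10}\mapsto\frac7{10}$, $\frac7{10}\mapsto\frac{13}{10}$.
\item {\em Carrying.} The values are the same, and the polynomial is $G(x)Q(x-b)$, where $b=q+d$ and $d\in[0,d_0]$.
\item {\em Merging.} The polynomial is $G(x)Q(x-b)$ with $b=q+d_0$. Let $b<y<y'<q+1$ be the lifts of $p$ and $w$. The values are $q\mapsto q$, $b\mapsto q+1$, $y\mapsto y+1-\frac23d_0$, $y'\mapsto y'+1-\frac13d_0$.
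\item {\em Restoring.} The polynomial is $G$, formed with the slightly displaced points left by a merging map. They are sent to $0,\frac7{10},\frac{13}{10}$, as by an idle map.
\item {\em Emptying.} The polynomial is $G$, with $\frac3{10}\mapsto\frac7{10}$ and $\frac7{10}\mapsto\frac{13}{10}$. We send $0$ to $-\frac3{10}$ if $q=\frac3{10}$, and to $\frac3{10}$ if $q=\frac7{10}$. Thus $w$ and $q$ have the same image on the circle. Afterwards the name $w$ is given to $0$ again.
\end{enumerate}

In each case every arc between consecutive prescribed points is strictly lengthened, as the lemma requires. Let $\mathcal F$ be the set of all these maps, for all $\theta$ and $d$ and both orders of $p,q$. It is a compact set of maps of the form $2x$ plus a trigonometric polynomial of bounded degree.

For $T\in\mathcal F$ write $g=T'-1$, and let $Z$ be the set of neutral points, which is $\{w,p,q\}$ or $\{w,p,q,b\}$. Apart from the pair $q,b$, its points are at least $\frac15$ apart. Since $|Q'(x)|\le 2Q(x)/|x|$,
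\begin{equation}\label{basic}
c\dist(x,Z)^6\le g(x)\le C,\qquad |g'(x)|\le \frac{Cg(x)}{\dist(x,Z)}.
\end{equation}
In particular \eqref{WE} holds with $\gamma=6$. At distance $s\le\frac1{20}$ from a marked point,
\begin{equation}\label{local}
g\le Cs^6\ \text{ near } w,\qquad g\approx s^2(\theta+s^2)\ \text{ near } p,\qquad g\le Cs^2\ \text{ near } q,
\end{equation}
and $g\approx s^2$ near $q$ if the map is idle.

For a finite set $Z$ put $\omega_Z(x)=\min\{\delta,\dist(x,Z)\}$, and define the cone
$$
\mathcal C(Z)=\{\rho\in C^1(S^1):\ \rho>0,\ \ \omega_Z|\rho'|\le A\rho\}.
$$
It grows with $Z$. A density in $\mathcal C(\{\frac3{10},\frac7{10}\})$ is called {\em regular}.

\begin{Lemma}\label{cone}
There are $\delta\in(0,\frac1{20}]$ and $A\ge2$ such that the transfer operator of each $T\in\mathcal F$, with neutral set $Z$, maps $\mathcal C(Z)$ into $\mathcal C(TZ)$.
\end{Lemma}

\begin{proof}
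Let $z$ be a point of $Z$ nearest to $x$. Suppose $|x-z|\le\delta$, and put $y=z+t(x-z)$ with $0\le t\le1$. We claim that
$$
g(y)\le(1+C\delta)\,t^2(2-t)^2g(x).
$$
The function $Q(\xi)/|\xi|^2$ is positive and Lipschitz on the circle, so the factor $Q(\cdot-z)$ contributes $(1+C\delta)t^2$. If $z$ is one of $q,b$ and $z'$ is the other, then $|y-z'|\le(2-t)|x-z'|$, so $Q(\cdot-z')$ contributes at most $(1+C\delta)(2-t)^2$. Any further factor centered at $z$ is no larger at $y$ than at $x$. The remaining factors are Lipschitz and bounded below near $z$. This proves the claim.

As $\int_0^1t^2(2-t)^2dt=\frac8{15}$, a small $\delta$ gives $|Tx-Tz|\le(1+\frac23g(x))|x-z|$. Hence
$$
\omega_{TZ}(Tx)\le\big(1+\tfrac23g(x)\big)\,\omega_Z(x),
$$
and this is trivially true when $\dist(x,Z)>\delta$. Now let $\rho\in\mathcal C(Z)$. By \eqref{basic}, the logarithmic derivative of $\rho(x)/T'(x)$, regarded as a function of $Tx$, is at most
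$$
\frac{A+Cg}{(1+g)\,\omega_Z(x)}\le\frac{(A+Cg)(1+\frac23g)}{(1+g)\,\omega_{TZ}(Tx)}
$$
in absolute value. This is at most $A/\omega_{TZ}(Tx)$ once $A\ge3C(1+\sup g)$. Sum over the two inverse branches.
\end{proof}

We now assemble the maps into blocks, with $\theta$ fixed. A carrying map changes the distance $d$ from $q$ to $b$ into $d+\int_q^{q+d}g\,dm$. The integral is continuous in $d$ and is $\approx d^5$. Given $j$, we can therefore solve backwards for $0<d_j<\dots<d_1<d_0$ so that successive carrying maps with parameters $d_j,\dots,d_1$ take each distance to the next. Since $d_i^{-4}-d_{i-1}^{-4}\approx1$, we have
\begin{equation}\label{di}
d_i\approx(i+1)^{-1/4}.
\end{equation}
These $j$ maps, followed by a merging and a restoring map, form a {\em pass}. A {\em cycle} of length $3\tau$ consists of passes of total length at most $\tau$, then idle maps, and finally one emptying map.

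Apply cycles in succession to a regular probability density $\rho$. Write $\rho_n=P_1^n\rho$ and $x_n=T_1^nx$, and let $Z_n$ be the neutral set of $T_{n+1}$. Probabilities refer to $\rho\,dm$. We have $T_{n+1}Z_n\subset Z_{n+1}$, and an emptying map sends its neutral set onto $\{p,q\}$. By Lemma~\ref{cone}, $\rho_n\in\mathcal C(Z_n)$ for all $n$, and $\rho_n$ is regular at the end of each cycle.

At each step the ball $B(p,\delta)$ has two inverse branches, both $1$-Lipschitz. The {\em local} branch leads to the previous position of $p$. The other is the {\em entry} branch, and an orbit which arrives through it is said to {\em enter}. The same terms apply to $q$. There is $\delta'\in(0,\delta]$ such that
\begin{itemize}
\item the entry branch of $p$ stays at distance at least $\delta'$ from $Z_n$;
\item the entry branch of $q$ stays at distance at least $\delta'$ from $\{p,q\}$.
\end{itemize}
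Indeed, in the lift, the image of a point on such a branch is at least $\frac15-\delta$ away from the images of all the points named, and $T'\le C$. The {\em entry density} at $y$ is $\rho_n(x)/T_{n+1}'(x)$, where $x$ is the entry preimage of $y$. Let $i_n$ be its value at $y=q$, and put
$$
\ell_n=\min\rho_n,\qquad M_n=\sup\{\rho_n(x):\dist(x,Z_n)\ge\delta'\}.
$$

\begin{Lemma}\label{entry}
There is a constant $k_0$ such that, for all large $\tau$:
\begin{enumerate}
\item $M_n\le C$ and $M_n\le C\ell_{n+k_0}$;
\item the entry density is at most $M_n$ on $B(p,\delta)$, and is $\approx i_n$ on $B(q,1/\tau)$;
\item at the start of a cycle, $\rho_n\le C\tau^AM_n$ outside $B(p,1/\tau)\cup B(q,1/\tau)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The cone condition gives $\rho_n\ge cM_n$ on an interval of length $\delta'$. By \eqref{WE} this interval covers the circle after a fixed number $k_0$ of steps, and the derivatives are bounded. This proves item 1.

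The first half of item 2 is clear. For the second half it suffices to show that $|(\log\rho_n)'|\le C\tau$ at each $x$ with $\dist(x,\{p,q\})\ge\delta'$. Write $\rho_n(x)$ as a sum over backward orbits to the start of the current cycle. By \eqref{local}, a distance $s$ from a trap becomes at most $s+Cs^3$ in one step. So each of these backward orbits ends at distance at least $c\tau^{-1/2}$ from the traps. The density at that time is regular, and each step adds at most $C$ to the logarithmic derivative. Every term thus has logarithmic derivative at most $C\tau^{1/2}+C\tau$.

For item 3, each of the two arcs between $p$ and $q$ contains a point at distance at least $\delta$ from $Z_n$. Integrate the regularity condition from that point.
\end{proof}

The following fact, proved in the next section, says that suitable cycles feed $q$ much faster than $p$.

\begin{itemize}
\item {\em Property ({\bf A}).} There is $\eta\in(0,1)$ with the following property. For every large $\tau$, every $\theta$ and each initial position of $q$, one can choose a cycle of length $3\tau$ so that, whenever $J$ such cycles are applied in succession to a regular probability density,
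$$
\sum_{n<3\tau J}M_n\le C\Big(\tau+\tau^{-3\eta}\sum_{n<3\tau J}i_n\Big).
$$
\end{itemize}

It allows us to move all the mass to a chosen scale near $q$, except for what lies deep inside the traps.

\begin{Lemma}\label{transfer}
Let $\tau$ be large and let
$$
\tau^{-\eta}\le\eps\le1,\qquad r\le\tau^{-A-3},\qquad r\le R\le\tau^{\eta/2}r .
$$
For every regular probability density there is a finite succession of cycles whose composition $U$ has the following properties.
\begin{enumerate}
\item If $|x-q|\le c_0r$, then $U$ multiplies the distance from $x$ to $q$ by a factor between $1$ and $1+C|x-q|^2/r^2$. The same holds with $p,R$ in place of $q,r$.
\item Outside a set of probability $C\eps$, every $x\notin B(p,R/\eps)\cup B(q,\eps r)$ satisfies $\eps r\le|Ux-q|\le r/\eps$.
\end{enumerate}
The constants $c_0$ and $C$ depend only on $\mathcal F$.
\end{Lemma}

\begin{proof}
Take $\theta=r^2/R^2$, $u=1/\tau$ and $J_0=\lceil 1/(\tau r^2)\rceil$. Note that $R/\eps\le u$ and $u^2\le\theta$, so that $g\approx\theta|x-p|^2$ on $B(p,u)$. We run $2J_0$ of the cycles in Property ({\bf A}), and decide later where to stop.

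The run has at most $12r^{-2}$ steps. One step multiplies a distance $s\le u$ by at most $1+Cs^2$ near $q$, and by at most $1+C\theta s^2$ near $p$. This gives item 1, between any two times of the run.

Let $\mathcal I$ and $\mathcal M$ be the sums of $i_n$ and $M_n$ over the run. An orbit which enters $B(q,c_0r)$ follows the local branch until the end, so it can enter this ball only once. It does so at time $n+1$ with probability at least $cri_n$. Hence, using Property ({\bf A}),
\begin{equation}\label{IM}
\mathcal I\le \frac Cr,\qquad \mathcal M\le\frac{C\tau^{-3\eta}}r,\qquad \mathcal MR\le C\eps^2 .
\end{equation}
By Lemma~\ref{entry}, the probability of ever entering $B(p,R/\eps)$ or $B(q,\eps r)$ is at most
\begin{equation}\label{bad}
C\mathcal MR/\eps+C\mathcal I\eps r\le C\eps .
\end{equation}

Next we estimate the expected number of times $n=3\tau j$, with $j<2J_0$, at which $x_n\notin B(p,R/\eps)\cup B(q,r/\eps)$. There are three cases.

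{\bf Case 1.} {\em The point is outside $B(p,u)\cup B(q,u)$.} By Lemma~\ref{entry}, the expected number of such times is at most $C\tau^A\mathcal M\le C\tau^A/r\le C\eps J_0$.

{\bf Case 2.} {\em $r/\eps\le|x_n-q|<u$.} During a sojourn in $B(q,u)$ the distance to $q$ does not decrease, and its inverse square drops by at least $c$ at each idle step. A cycle has at least $\tau$ idle steps. So a sojourn which begins at distance $s$ contains at most $C\tau^{-1}\max\{s,r/\eps\}^{-2}$ of the times being counted. Every sojourn begins at time $0$ or with an entry. The expected number is therefore at most
$$
\frac{C\eps^2}{\tau r^2}+\frac{C\mathcal I}{\tau}\int_0^u\frac{ds}{\max\{s,r/\eps\}^2}\le\frac{C\eps}{\tau r^2}\le C\eps J_0 .
$$

{\bf Case 3.} {\em $R/\eps\le|x_n-p|<u$.} Now the inverse square drops by $c\theta$ at each step. The same argument gives the bound
$$
\frac{C\eps^2}{\theta\tau R^2}+\frac{C\mathcal M\eps}{\theta\tau R}=\frac{C(\eps^2+\eps\mathcal MR)}{\tau r^2}\le C\eps J_0 .
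$$

Consequently there is $J<2J_0$ such that $x_{3\tau J}\in B(p,R/\eps)\cup B(q,r/\eps)$ with probability at least $1-C\eps$. We stop after $J$ cycles. Local branches do not increase distances, so an orbit which ends in $B(p,R/\eps)$ or $B(q,\eps r)$ either began in that ball or entered it. With \eqref{bad}, this proves item 2.
\end{proof}

We can now state and prove the main result.

\begin{Theorem}\label{main}
There are an integer $N$ and a compact family $\mathcal F$ of circle maps with the following properties.
\begin{enumerate}
\item Each $T\in\mathcal F$ is $2x$ plus a trigonometric polynomial of degree at most $N$. It satisfies $T'\ge1$ and has at most four neutral points, of order at most six. Inequality \eqref{WE} holds uniformly on $\mathcal F$, with $\gamma=6$.
\item For every $\eps>0$, some sequence in $\mathcal F$ keeps infinitely many positive real-analytic probability densities $\eps$-apart. In particular \eqref{ell1} holds, and the sequence does not lose memory.
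\end{enumerate}
\end{Theorem}

\begin{Remark}
For $\eps<1$, the sets $\bigcup_n(T_1^n)^{-1}(T_1^nE_j)$ are disjoint, have positive measure, and belong to the asymptotic $\sigma$-algebra $\bigcap_n(T_1^n)^{-1}\mathcal B$, where $\mathcal B$ is the Borel $\sigma$-algebra. That $\sigma$-algebra is therefore infinite.
\end{Remark}

\begin{Remark}
For any finite number of the densities, one can arrange that every map is strictly expanding. Replace the lift $T_n$ by $(1-\eps_n)T_n+2\eps_nx$. Choose $\eps_n>0$ so small that the old and new $n$-th transfer operators differ by less than $2^{-n}\eps$ in $L^1$ on each $P_1^{n-1}\phi_j$ concerned. By telescoping, \eqref{ell1} holds for these densities with $1-3\eps$ in place of $1-2\eps$.
\end{Remark}

\begin{proof}[Proof of Theorem~\ref{main}]
Item 1 has been checked. For item 2 we store the densities in nested annuli around one trap. We move them one at a time to the other trap, outermost first, and then move them back, going deeper each time.

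Fix a large $k_*$. For $k\ge k_*$ let $\zeta_k$ denote one of the two traps, alternating with the parity of $k$. For $0\le i\le k$ put $s_{k,i}=2^{-10k^3+8ki}$, and call the set
$$
\{x:\ 2^{-k}s_{k,i}\le|x-\zeta_k|\le2^{k+1}s_{k,i}\}
$$
the {\em slot} $(k,i)$. Slots move with their traps and are pairwise disjoint. The {\em core} of a slot is the part where $|x-\zeta_k|\le2^ks_{k,i}$.

At time $0$ we assign a probability density to each slot $(k_*,i)$, $0\le i\le k_*$, and to each slot $(k,0)$, $k>k_*$. For the slot $(k,i)$ it is a constant multiple of $1/(s_{k,i}^2+Q(x-\zeta_k))$. It is analytic, it is regular because $A\ge2$, and it gives mass at least $1-C2^{-k}$ to the core.

For $k=k_*+1,k_*+2,\dots$ we perform a {\em sweep}, with $p=\zeta_{k-1}$ and $q=\zeta_k$. It consists of $k$ applications of Lemma~\ref{transfer}. The $i$-th is applied to the current image of the density assigned to the slot $(k-1,k-i)$, with parameters
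$$
\eps=2^{-k},\qquad r=s_{k,i},\qquad R=2^{-2k}s_{k-1,k-i},\qquad \tau=\lfloor2^{9k^3/(A+3)}\rfloor .
$$
That density is then assigned to the slot $(k,i)$. The lemma applies for large $k$, since $r\le2^{-9k^3}$ and $1\le R/r\le2^{38k^2}$.

The slot $(k-1,k-i)$ misses $B(p,R/\eps)\cup B(q,\eps r)$. So its points are sent to the core of $(k,i)$, apart from an exceptional set of probability $C2^{-k}$. The other occupied slots are
\begin{itemize}
\item $(k-1,i')$ with $i'<k-i$, which lie within $2^{8-5k}R$ of $p$;
\item $(k,i')$ with $i'<i$, which lie within $2^{1-7k}r$ of $q$;
\item $(k',0)$ with $k'>k$, which lie within $2^{-k}r$ of one of the traps.
\end{itemize}
By item 1 of the lemma, the distances of their points to the respective traps are multiplied by factors between $1$ and $1+C4^{-k}$. If $k_*$ is large, then $\prod_{k>k_*}(1+C4^{-k})^k\le2$. Hence a point placed in a core stays in the slot until that slot is next transferred.

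For each initial density $\phi_j$, let $E_j$ be the set of points which start in its core and avoid the exceptional set in each of its transfers. A density is transferred at most once per sweep, so $\int_{E_j}\phi_j\,dm\ge1-C2^{-k_*}$. At the end of every sweep the images of the sets $E_j$ lie in distinct slots. Taking $k_*$ large finishes the proof.
\end{proof}

\section{Amplification: Proof of Property ({\bf A})}

We first collect mass in the reservoir, whose high order lets it hold a relatively long interval for a whole cycle. We then empty it onto $q$, and use passes to raise the density there.

\medskip
{\bf Step 1: the reservoir.} Consider a cycle occupying the times $n_0\le n<n_0+3\tau$. Let $\Lambda$ be the sum of $\ell_n$ over these times, and put $u_0=\tau^{-1/6}$ and $n_1=n_0+3\tau-1$. Take a point of $B(w,u_0)$ at time $n_1$ and follow it backwards along the reservoir. This gives points $y_n\in B(w,u_0)$ for $n_0\le n\le n_1$. By \eqref{local}, the product of the derivatives along them is at most $(1+Cu_0^6)^{3\tau}\le C$. Each $y_{n+1}$ has a second preimage, so
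$$
\rho_{n+1}(y_{n+1})\ge\frac{\rho_n(y_n)}{T'_{n+1}(y_n)}+c\,\ell_n .
$$
Summing, and using also $\rho_{n_1}\ge\ell_{n_1}$, we get $\rho_{n_1}\ge c\Lambda$ on $B(w,u_0)$. The emptying map sends $w$ to $q$. Therefore, at the start of the next cycle,
\begin{equation}\label{res}
\rho_{n_0+3\tau}\ge c\Lambda\quad\text{on }B(q,u_0).
\end{equation}

{\bf Step 2: one pass.} We show that there is a constant $\lambda\in(0,\frac12]$ with the following property. For each small $s$ there is a pass of length at most $Cs^{-4}$ such that, if the density is at least $D$ on $B(q,s)$ before the pass, then
\begin{itemize}
\item it is at least $\frac32D$ on $B(q,\lambda s)$ after the pass;
\item $i_n\ge D$ at the merging step.
\end{itemize}

By \eqref{di} we can choose $j\approx s^{-4}$ so that $cs\le d_j\le s/2$. Take $\lambda$ small enough that $\lambda s\le d_j$. A point of $B(q,\lambda s)$ at the end of the pass has two backward orbits through the pass, one following $q$ and the other following $b$. They separate at the merging step. Each stays within $\lambda s$ of the neutral point it follows, so both begin in $B(q,s)$.

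At the carrying step with parameter $d_i$, each orbit is within $\lambda s$ of one of the points $q,b$ and within $2d_i$ of the other. There $g\le C(\lambda s)^2d_i^2$. At the last two steps $g\le C(\lambda s)^2$. The logarithm of the derivative along either orbit is thus at most
$$
C\lambda^2s^2\Big(2+\sum_{i=1}^jd_i^2\Big)\le C\lambda^2s^2j^{1/2}\le C\lambda^2 .
$$
Fix $\lambda$ so that this is at most $\log\frac43$. Each orbit then contributes at least $\frac34D$ to the final density, which proves the first assertion. For the second, the derivative along the orbit of $b$ is exactly $1$, and $b$ is the entry preimage of $q$ at the merging step.

\medskip
{\bf Conclusion.} Let
$$
k=\Big\lfloor\frac{\log\tau}{16\log(1/\lambda)}\Big\rfloor,\qquad 3\eta=\frac{\log(3/2)}{16\log(1/\lambda)} .
$$
We begin every cycle with the $k$ passes corresponding to $s=u_0,\lambda u_0,\dots,\lambda^{k-1}u_0$. Their total length is at most $C\lambda^{-4k}\tau^{2/3}\le C\tau^{11/12}$, which is less than $\tau$ when $\tau$ is large. By \eqref{res} and Step 2, every cycle but the first contains a step at which
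$$
i_n\ge c\,(3/2)^{k-1}\Lambda\ge c\,\tau^{3\eta}\Lambda ,
$$
where $\Lambda$ belongs to the preceding cycle. Summing over the cycles,
$$
\sum_{n<3\tau(J-1)}\ell_n\le C\tau^{-3\eta}\sum_{n<3\tau J}i_n .
$$
Finally we use item 1 of Lemma~\ref{entry}. We bound the last $3\tau+k_0$ terms $M_n$ by $C$, and the others by $C\ell_{n+k_0}$. This gives Property ({\bf A}). \qed

\section{The Schwarzian, the pieces, the decay}

Let $\mathcal ST=T'''/T'-\frac32(T''/T')^2$. Halfway between the neutral points $q$ and $b$ of a carrying map with small $d$, we have $T'-1\approx d^4$ and $-\mathcal ST\approx d^2$. We now show that memory is lost as soon as the negative part of $\mathcal ST$ is controlled by $T'-1$.

\begin{Theorem}\label{pos}
Let $K,\gamma\ge1$. Let $T_1,T_2,\dots$ be $C^3$ non-contracting circle maps which satisfy \eqref{WE} with $c=1/K$, and
\begin{equation}\label{Sch}
T_n'\le K,\qquad|T_n''|\le K,\qquad \mathcal ST_n\ge-K(T_n'^2-1).
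\end{equation}
There are $C,\kappa>0$, depending only on $K$ and $\gamma$, such that
$$
\|P_1^nf\|_1\le C\Var(f)\,n^{-\kappa}
$$
for every $f$ of bounded variation and zero mean. In particular the sequence loses memory.
\end{Theorem}

\begin{Remark}\label{examples}
The hypotheses are invariant under composition with rotations. They hold in two natural situations.

(a) {\em Finitely many analytic non-contracting maps, with arbitrary additive noise.} Near a zero of $g=T'-1$, which has finite even order, we have $(1+g)g''\ge\frac32g'^2$, that is, $\mathcal ST\ge0$. Elsewhere $g$ is bounded below. Inequality \eqref{WE} holds for any $\gamma\ge1$ which bounds the orders. In particular, no finite subset of $\mathcal F$ can keep memory.

(b) {\em A $C^3$-compact family of non-contracting maps with $T'''>0$ at every neutral point.} By compactness there is $c>0$ such that $g\le c$ implies $g''\ge c$ and $\mathcal ST\ge0$. This gives \eqref{Sch}, and \eqref{WE} with $\gamma=2$.
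\end{Remark}

In this section constants depend only on $K$ and $\gamma$, and suprema and infima ignore finite sets. The theorem follows by iterating one estimate.

\begin{Lemma}\label{round}
There is $\eps\in(0,1)$ with the following property. If $f\ne0$ has zero mean and $\Var(f)\le V$, then for some $n\le C(V/\|f\|_1)^{1+\gamma}$ we have
$$
\|P_1^nf\|_1\le(1-\eps)\|f\|_1,\qquad\Var(P_1^nf)\le CV .
$$
\end{Lemma}

\begin{proof}
We may assume that $f$ is a step function. Indeed, the averages of $f$ over finer and finer partitions have zero mean, have variation at most $V$, and converge to $f$ in $L^1$. Their times $n$ are bounded, hence constant along a subsequence, and variation is lower semicontinuous. Let $\rho_n$ and $\tilde\rho_n$ be the images under $P_1^n$ of the positive and negative parts of $f$. Both have mass $a=\|f\|_1/2\le V$.

\medskip
{\bf Step 1: pieces.} The chain rule $\mathcal S(T\circ U)=(\mathcal ST\circ U)U'^2+\mathcal SU$ shows that the last inequality in \eqref{Sch} passes to compositions, with the same $K$. So every inverse branch $h$ of a composition has $\mathcal Sh\le K$. Equivalently, $v=(h')^{-1/2}$ satisfies $v''\ge-Kv/2$.

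On an interval $I$ of length at most $K^{-1/2}$, put $\chi(y)=\cos(\sqrt{K/2}\,(y-y_0))$ with $y_0\in I$. Then $\frac12\le\chi\le1$ and $(v'\chi-v\chi')'\ge0$. Hence $h'\chi^2=(v/\chi)^{-2}$ first increases and then decreases on $I$. It follows that
\begin{equation}\label{minp}
h'(y)\ge\tfrac14\min\{h'(x),h'(z)\}\ \text{ for }x<y<z\text{ in }I,\qquad\Var(h'{\bf 1}_I)\le C\sup_Ih'.
\end{equation}

Put $\delta=K^{-3/2}/5$, and choose $k_0$ so that every interval of length $\delta$ covers the circle in $k_0$ steps. A {\em piece} at time $n$ is a positive multiple of $h'{\bf 1}_I$, where $|I|\le2\delta$ and $h$ is the identity or an inverse branch of a composition ending at time $n$. Its {\em height} is its supremum. By cutting $\rho_0$ along its level sets, we write it as a finite sum of pieces of total height $H_0\le CV$.

The image of a piece under $P_{n+1}$ has the same form, on an interval of length at most $2K\delta$, and its height is no larger. Choose a point of the closed interval at which the height is attained. The restriction to the $\delta$-neighborhood of that point is the {\em heir} of the piece. We cut the remainder into at most $C$ {\em newborn} pieces. In this way each $\rho_n$ is a sum of pieces. Let $H_n$ be their total height, let $b_n$ be the total height of those born at time $n\ge1$, and let $\ell_n=\inf\rho_n$.

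If a newborn piece has height $H$, then \eqref{minp} shows that the image from which it was cut is at least $H/4$ on an interval of length $\delta$. After $k_0$ more steps that image is at least $cH$ everywhere. Summing over the pieces gives $b_n\le C\ell_{n+k_0}$.

Let $Y_n$ be an interval of length $\delta$ centered at a point where $T'_{n+1}\ge2$, and put $\mu_n=\sup_{Y_n}\rho_n$. We have $T_{n+1}'\ge\frac32$ on the support of any piece which meets $Y_n$. These pieces have total height at least $\mu_n$, so
$$
H_{n+1}\le H_n-\tfrac13\mu_n+b_{n+1}.
$$
From now on $n$ is a multiple of $k_0$, and $L_n=\ell_0+\ell_{k_0}+\dots+\ell_{n-k_0}$. Since $\ell_j\le K\ell_{j+1}$ and $\ell_j\le V$, the last two estimates give
\begin{equation}\label{count}
H_n+\sum_{j\le n}b_j+\sum_{j<n}\mu_j\le C(V+L_n).
\end{equation}
The same construction applies to $\tilde\rho_n$, and we mark its quantities with a tilde.

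\medskip
{\bf Step 2: domination.} We construct a {\em debt} $D_n$, which is a combination of the pieces of $\rho_n$ with coefficients in $[0,\eps]$, such that
$$
\tilde\rho_n+D_n\ge\eps\rho_n .
$$
Its total height is counted with these coefficients. Start with $D_0=\eps\rho_0$. After $k_0$ steps the image of $D_n$ is again such a combination, and its total height has grown by at most $\eps(b_{n+1}+\dots+b_{n+k_0})$.

The nonnegative function $\tilde\rho_n+D_n-\eps\rho_n$ is at least $\tilde\ell_n-\eps\mu_n$ on $Y_n$. So its image after $k_0$ steps is at least $c(\tilde\ell_n-\eps\mu_n)^+$ everywhere. We may therefore lower the coefficients in the image of $D_n$ until this much total height has been removed, or until nothing is left. The result is $D_{n+k_0}$. As long as the debt has not vanished, the height removed is less than the height supplied. By \eqref{count} this means
$$
\tilde L_n\le C\eps(V+L_n).
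$$
Define a second debt with the roles of $\rho$ and $\tilde\rho$ exchanged, and let $n_*\le\infty$ be the first time at which one of the two debts vanishes. Fix $\eps$ with $C\eps\le\frac14$. Adding the two inequalities gives $L_n+\tilde L_n\le V$ for $n<n_*$, and hence $L_n+\tilde L_n\le3V$ for $n\le n_*$. So the left side of \eqref{count}, and its analogue with tildes, are at most $CV$ for all $n\le n_*$.

If $n_*$ is finite, one of $\rho_{n_*},\tilde\rho_{n_*}$ dominates $\eps$ times the other. Their distance in $L^1$ is then at most $2(1-\eps)a$. By \eqref{minp}, both have variation at most $CV$.

\medskip
{\bf Step 3: the time.} Let $n+t\le n_*$. In the support of a piece at time $n$, the points which follow its successive heirs for $t$ steps form an interval. The images of this interval have length at most $2\delta$, so by \eqref{WE} its own length is at most $Ct^{-1/\gamma}$. Over all the pieces, such points carry mass at most $CVt^{-1/\gamma}$. This is at most $a/2$ for a suitable multiple $t\approx(V/a)^\gamma$ of $k_0$.

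The rest of the mass passes into newborn pieces, and the mass of a piece is at most its height. Thus $b_{n+1}+\dots+b_{n+t}\ge a/2$. By \eqref{count}, at most $CV/a$ disjoint windows of length $t$ fit before $n_*$. Hence $n_*\le C(V/a)^{1+\gamma}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pos}]
Normalize $\Var(f)=1$, so that $\|f\|_1\le1$. We construct times $n_k$ with
$$
\|P_1^{n_k}f\|_1\le(1-\eps)^k,\qquad\Var(P_1^{n_k}f)\le C^k,
$$
starting from $n_0=0$. If the norm at time $n_k$ is already at most $(1-\eps)^{k+1}$, take $n_{k+1}=n_k$. Otherwise apply Lemma~\ref{round} to the sequence starting at time $n_k$. Then $n_k\le C_1^k$ for some constant $C_1>1$. Since $\|P_1^nf\|_1$ is nonincreasing in $n$, the polynomial bound follows. Loss of memory for all densities follows by approximation in $L^1$.
\end{proof}

\section{Perturbations of the Pomeau--Manneville map}

The maps in $\mathcal F$ trap orbits for times with infinite mean. The map \eqref{PM} has a finite absolutely continuous invariant measure, and mixes quickly when $\a$ is small. Nevertheless one additional neutral point is enough to preserve memory near it.

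\begin{Theorem}\label{thmPM}
Let $0<\b<\a<1$ and $\eps>0$. There is a sequence of non-contracting maps $T_n$ with the following properties.
\begin{enumerate}
\item $T_n(0)=0$ and $T_n=T_\a$ on $[\frac23,1]$. The norms of $T_n-T_\a$ in $C^{1+\b}([0,\frac23])$ are less than $\eps$ and tend to zero.
\item $T_n'(x)\ge1+c\dist(x,Z_n)^\a$, where $Z_n$ has at most two points. In particular \eqref{WE} holds with $\gamma=\a$.
\item The sequence keeps infinitely many smooth probability densities $\eps$-apart.
\end{enumerate}
\end{Theorem}

The maps will not be bounded in $C^{1+\a}$. This lets us cut an interval with almost no waste, and makes the construction simpler than the previous one. Constants in this section may depend on $\a$ and $\b$.

\begin{proof}
Write $T_\a'=1+\kappa x^\a$ on $[0,\frac23]$, and note that $T_\a'\le3$ on both branches. Fix $\nu\in(\b,\a)$ and a smooth $\psi\ge0$ with integral $1$ and compact support in $(0,1)$. For small $0<a<b$, for $v=b-a$ and for $t\in[0,1]$, define a map on $[0,\frac23]$ by $T(0)=0$ and
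\begin{equation}\label{cut}
T'(x)=1+\kappa\min\{x,|x-b|\}^\a+t\,v^\nu\psi\Big(\frac{x-a}v\Big)+\lambda\psi(6x-2).
\end{equation}
Here $\lambda$ is chosen so that $T(\frac23)=1$, and $T=T_\a$ on $[\frac23,1]$. The function $\min\{x,|x-b|\}^\a-x^\a$ is bounded by $b^\a$ and is uniformly $\a$-H\"older. Hence $|\lambda|\le Cb^\a$ and $\|T-T_\a\|_{C^{1+\b}}\le Cb^{\nu-\b}$. Item 2 holds with the set $\{0,b\}$. When we iterate such maps, we replace $a,b$ by their images after each step.

\medskip
{\bf Stages.} Fix $\eta\in(0,1)$ with $\eta+\nu(1+3\eta)<\a-2\eta$, and a large $k_*$. For $k\ge k_*$ put
$$
I_k=[8^{-k},2\cdot8^{-k}],\qquad I_k^+=[8^{-k},4\cdot8^{-k}],\qquad k'=\lceil(1+\eta)k\rceil .
$$
We perform stages $k=k_*,k_*+1,\dots$ in order. Stage $k$ will send almost all of $I_k^+$ into $I_{k'}$, while hardly moving the points nearer to $0$.

Write $r=8^{-k}$, $r'=8^{-k'}$ and $j=\lfloor\log_3k\rfloor$. Let $y$ be the point which $T_\a$ sends to $r'$ by $j-1$ steps on the left branch and one on the right. Then $y\ge c/k$, and $y\to0$ as $k\to\infty$. Divide $I_k^+$ into $N_k\le Ckr/r'$ intervals with lengths between $r'/(4k)$ and $r'/(2k)$. From each of them discard the leftmost portion, of length $e=r^{1+3\eta}$. We treat the intervals one at a time, from right to left.

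Let $[a,b]$ be the current image of the discarded portion of the interval being treated. Apply \eqref{cut} with $t=1$ until $b\ge y/4$ for the first time. Each step adds at least $v^{1+\nu}$ to $v$, so this takes at most $Ce^{-\nu}$ steps, and at the end $b\le y/2$.

Put $h=\frac12(y/8)^{1+\nu}$. While $y/4\le b\le y$ and $a\le8r$, the increment of $b$ is at most $Cy^{1+\a}\le h$ for $t=0$, and at least $2h$ for $t=1$. Every increment in $[h,2h]$ is therefore available. So we can bring $b$ exactly to $y$ in at most $Cy^{-\nu}$ further steps. Then we apply $T_\a$ for $j$ steps, which sends $b$ to $r'$.

The whole stage has length at most $CN_ke^{-\nu}\le r^{-\a+\eta}$. Two kinds of points need to be controlled: those waiting in $[0,8r]$, which lie to the left of $a$ whenever \eqref{cut} is used, and those being carried in $[b,b+8r]$. At all of them the derivative is at most $1+Cr^\a$. Their distances to $0$, or to $b$, are thus multiplied by at most $1+Cr^\eta$ in total. By induction on time, this justifies the bound $8r$ used above.

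When $b$ reaches $y$, the retained part of the interval has length at most $r'/k$. The $j$ steps of $T_\a$ expand it by at most $3^j\le k$, so it lands in $[r',2r']=I_{k'}$. It then waits to the left of all the remaining intervals. If $k_*$ is large, then $\prod_{k\ge k_*}(1+C8^{-\eta k})\le2$. Hence a point placed in $I_k$ before stage $k$ lies in $I_k^+$ until that stage begins. The parameters $b$ used in stage $k$ are at most $y$, which gives item 1.

\medskip
{\bf Conclusion.} The map $k\mapsto k'$ is injective and omits infinitely many integers. So it splits $\{k\ge k_*\}$ into infinitely many disjoint chains. If $k$ is the first element of a chain, attach to the chain a smooth probability density supported in $I_k$ and bounded by $2\cdot8^k$. Let $E$ be the set of points of $I_k$ which are never discarded. At the start of each stage, the sets $E$ of different chains have images in different intervals $I_l^+$.

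It remains to estimate the discarded mass. Stage $k$ multiplies the supremum of the surviving density by at most $N_k\le Ck8^{k'-k}$, since each retained interval is mapped injectively and without contraction. A chain has at most $C\log k$ elements below $k$. So at the start of stage $k$ its surviving density is at most $8^k(Ck)^{C\log k}$. The discarded set has length $N_ke\le Ck\,r^{1+2\eta}$. The total mass lost by a chain is therefore at most
$$
\sum_{k\ge k_*}(Ck)^{1+C\log k}\,8^{-2\eta k},
$$
which is less than $\eps$ when $k_*$ is large.
\end{proof}

\end{document}
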